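\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{^\varepsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ds}{\displaystyle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[The spectral gap generated by periodic traps]{The spectral gap of the Neumann Laplacian with periodically distributed traps: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Neumann Laplacian in $\R^n$, $n\ge2$, cut along an $\eps$-periodic family of cubic screens, each with one small round hole. Khrabustovskyi and Khruslov proved that for small $\eps$ its spectrum has exactly one gap in any fixed, sufficiently long interval $[0,L]$, and they found the limit of this gap. We give a short proof based on the Cauchy--Schwarz inequality along the hyperbolas passing through the hole. It covers all dimensions at once and shows that the edges of the gap converge at the rate $O(\eps)$.
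\end{abstract}

\maketitle

\section*{Introduction}

The spectrum of a periodic self-adjoint elliptic operator is made up of compact intervals, the \textit{bands} (see, e.g., \cite{Ku,RS}). A bounded open interval which is free of spectrum and has both endpoints in the spectrum is a \textit{gap}. Since the bands can overlap, periodicity alone does not produce gaps.

Waves with frequencies in a gap do not travel through the medium, so one would like to have structures whose gaps can be placed at will. Photonic crystals are the standard example. In two dimensions the operator studied below models $H$-polarized waves among perfectly conducting screens \cite[Section 3]{KK15}.

We deal with the following structure, introduced by Khrabustovskyi and Khruslov \cite{KK15}. Each cell of the lattice $\eps\mathbb{Z}^n$ contains a \textit{trap}: the surface of a cube with edge $b\eps$, pierced by a round hole. The radius of the hole is $d\eps^{n/(n-2)}$ for $n>2$ and $\exp(-1/(d\eps^2))$ for $n=2$. Let $\mathcal A\e$ be the Neumann Laplacian in the complement of the traps. The main theorem of \cite{KK15} says that for large $L$ and small $\eps$ the spectrum of $\mathcal A\e$ has a single gap in $[0,L]$, and that this gap tends to an explicit interval $(\sigma,\mu)$.

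The purpose of this note is to give a simpler proof of that theorem (see Theorem \ref{th1}). We regard the period cell as two chambers, the inside and the outside of the trap, joined by a conductor of large resistance $R$. In spheroidal coordinates $R$ is a one-dimensional integral, and the Cauchy--Schwarz inequality bounds the difference between the mean values of a function over the two chambers by $\sqrt R+O(1)$ times the norm of its gradient. This estimate and one test function determine both edges of the gap. Apart from Floquet--Bloch theory and the min-max principle, the only tools are the Poincar\'e and trace inequalities in two fixed domains.

Let us compare this with earlier work. In \cite{KK15} the band edges are enclosed between eigenvalues of Dirichlet, Neumann, periodic and antiperiodic cell problems. These eigenvalues are studied by means of an abstract convergence theorem of Iosifyan, Oleinik and Shamaev, and by comparing the eigenfunctions with approximations built from the capacity potential of a disc. The details are given for $n\geq3$. The same scheme is extended to several traps per cell in \cite{Kh14}. The later paper \cite{KK22} treats resonators with thick walls and thin necks, again with the abstract convergence theorem. Our proof needs no limit operators, no approximation of eigenfunctions and no regularity or decay estimates for potentials.

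Several ingredients are borrowed. The use of periodic and antiperiodic functions to locate the band edges comes from \cite{KK15}. The observation that the band following the last gap reaches up to a level of order $\eps^{-2}$ is made in \cite[Lemma 3.1]{KK22}. Comparison of a function with its mean values over the chambers is used in \cite{KK15} and, at the level of quadratic forms, by Exner and Khrabustovskyi \cite{EK} for $\delta'$-interactions. Cardone and Khrabustovskyi \cite{CK} showed that a small window in a flat wall acts as a coupling whose strength is a quarter of its capacity. The electrical picture of a resonator, and the idea of estimating a resistance along lines of flow, go back to Helmholtz and Rayleigh \cite[Chapter XVI]{Ra}. The description of the flow through a round aperture in spheroidal coordinates is also classical \cite[Chapter V]{La}.

The note has two sections. Section \ref{sec1} introduces the operator and states the theorem, and Section \ref{sec2} contains the proof.

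\section{\label{sec1}Setting of the problem and the main result}

Fix an integer $n\ge2$ and numbers $b\in(0,1)$, $d>0$. For small $\eps>0$ put
\begin{equation}\label{h}
h=\begin{cases} d\eps^{2/(n-2)},&n>2,\\[1mm] \eps^{-1}\exp\left(-\dfrac1{d\eps^2}\right),&n=2.\end{cases}
\end{equation}
Note that $h\to0$ as $\eps\to0$. The trap is described by the following sets:
\begin{itemize}
\item the cube $B=(-b/2,b/2)^n$;
\item the hole $D\e=\{x\in\partial B:\ |x-x^0|<h\}$, where $x^0=(0,\dots,0,b/2)$;
\item the screen $S\e=\partial B\setminus D\e$.
\end{itemize}
Let
$$\Omega\e=\R^n\setminus\bigcup_{i\in\mathbb Z^n}\eps(S\e+i),$$
and let $\mathcal A\e$ be the self-adjoint operator in $L_2(\Omega\e)$ generated by the quadratic form $\int_{\Omega\e}|\nabla u|^2dx$ on $H^1(\Omega\e)$.

For $n>2$ the capacity $\capa(T)$ of the disc $T=\{x\in\R^n:\ |x|<1,\ x_n=0\}$ is the infimum of $\int_{\R^n}|\nabla\varphi|^2dx$ over all $\varphi\in C_0^\infty(\R^n)$ with $\varphi=1$ on $T$. Define
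\begin{equation}\label{sigmamu}
\sigma=\begin{cases}\ds\frac{\capa(T)\,d^{n-2}}{4b^n},&n>2,\\[3mm] \ds\frac{\pi d}{2b^2},&n=2,\end{cases}
\qquad \mu=\frac{\sigma}{1-b^n}.
\end{equation}

\begin{theorem}\label{th1}
There are constants $\Lambda,C>0$, depending only on $n,b,d$, such that for all sufficiently small $\eps$
\begin{equation}\label{main1}
\spec(\mathcal A\e)\cap[0,\Lambda\eps^{-2}]=[0,\Lambda\eps^{-2}]\setminus(\sigma\e,\mu\e),
\end{equation}
where
\begin{equation}\label{main2}
|\sigma\e-\sigma|+|\mu\e-\mu|\le C\eps .
\end{equation}
In particular, for every $L>\mu$ one has $\spec(\mathcal A\e)\cap[0,L]=[0,L]\setminus(\sigma\e,\mu\e)$ for small $\eps$, and $\sigma\e\to\sigma$, $\mu\e\to\mu$ as $\eps\to0$.
\end{theorem}

The last sentence is \cite[Theorem 1.1]{KK15}. As noted there, it allows one to prescribe the gap.

\begin{corollary}
Given $0<\alpha<\beta<\infty$, one can choose $b$ and $d$ so that the gap $(\sigma\e,\mu\e)$ converges to $(\alpha,\beta)$.
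\end{corollary}

\begin{proof}
Take $b=(1-\alpha/\beta)^{1/n}$, and then solve the equation $\sigma=\alpha$ for $d$.
\end{proof}

\begin{remark}
The shape of the trap plays no role. The proof works, with $|B|$ in place of $b^n$, whenever $\overline B\subset(-1/2,1/2)^n$, both $B$ and $(-1/2,1/2)^n\setminus\overline B$ are connected Lipschitz domains, and $\partial B$ is flat near $x^0$. The roundness of the hole, on the other hand, is essential to our argument.
\end{remark}

\section{\label{sec2}Proof of Theorem \ref{th1}}

Throughout, $\eps$ is sufficiently small. The letter $C$ stands for positive constants depending only on $n,b,d$, and so do the constants implied by $O(\cdot)$. We write $|G|$ for the measure of a set $G$, $\one_G$ for its indicator function and $\mean uG$ for the mean value of $u$ over $G$.

\subsection{Preliminaries}

After dilation by $\eps^{-1}$ the period cell and the chamber outside the trap are
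$$Y\e=Y\setminus S\e,\qquad F=Y\setminus\overline B,\qquad\text{where } Y=(-1/2,1/2)^n .$$
Thus $|B|=b^n$ and $|B|+|F|=1$. The norm of $L_2(Y\e)$ is denoted by $\|\cdot\|$. Put
$$Pu=\mean uB\one_B+\mean uF\one_F .$$
Since $B$ and $F$ are connected Lipschitz domains independent of $\eps$, the Poincar\'e inequality gives
\begin{equation}\label{poincare}
\|u-Pu\|\le C\|\nabla u\|,\qquad u\in H^1(Y\e).
\end{equation}

Let $\mathbb T^n=\{\theta\in\mathbb C^n:\ |\theta_1|=\dots=|\theta_n|=1\}$. For $\theta\in\mathbb T^n$ let $H^1_\theta(Y\e)$ be the space of those $u\in H^1(Y\e)$ whose trace on the face $x_k=1/2$ is $\theta_k$ times the trace on the opposite face, $k=1,\dots,n$. This space is compactly embedded in $L_2(Y\e)$, because $H^1(B)\oplus H^1(F)$ is. Let $\lambda_1^\theta\le\lambda_2^\theta\le\dots$ be the eigenvalues of the form $\|\nabla u\|^2$ on $H^1_\theta(Y\e)$, counted with multiplicity. By Floquet--Bloch theory (see \cite{Ku} or \cite[Section XIII.16]{RS}), each $\lambda_k^\theta$ is continuous in $\theta$, and
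\begin{equation}\label{floquet}
\spec(\mathcal A\e)=\bigcup_{k\ge1}L_k,\qquad L_k=\{\eps^{-2}\lambda_k^\theta:\ \theta\in\mathbb T^n\}.
\end{equation}
In particular, the bands $L_k$ are compact intervals. We write $\lambda_k^+$ for the eigenvalues with $\theta=(1,\dots,1)$ (the periodic case) and $\lambda_k^-$ for those with $\theta=(-1,\dots,-1)$ (the antiperiodic case).

The min-max principle will be used in the following form. The number $\lambda_1^\theta$ is the minimum of $\|\nabla u\|^2/\|u\|^2$ over $H_\theta^1(Y\e)\setminus\{0\}$. The minimum over the functions orthogonal to a given element of $L_2(Y\e)$ is at most $\lambda_2^\theta$. In the periodic case $\lambda_1^+=0$, and the minimum over the functions with zero mean equals $\lambda_2^+$.

\subsection{Coordinates near the hole}

Let $\Sigma=\{\omega=(\omega',\omega_n)\in\R^n:\ |\omega|=1,\ \omega_n>0\}$ be the upper hemisphere, $|\Sigma|$ its area, and $d\omega$ its surface measure normalized to total mass $1$. Writing $y=(y',y_n)=x-x^0$, we introduce the spheroidal coordinates
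\begin{equation}\label{coord}
y=h\,(\omega'\cosh s,\ \omega_n\sinh s),\qquad s\in\R,\quad\omega\in\Sigma .
\end{equation}
The set $\{s=0\}$ is the hole $D\e$. For $t>0$ the sets $\{s=\pm t\}$ are the open upper and lower halves of the spheroid
\begin{equation}\label{spheroid}
\frac{|y'|^2}{\cosh^2t}+\frac{y_n^2}{\sinh^2t}=h^2 .
\end{equation}
For $x\notin\overline{D\e}$ the left-hand side has negative derivative in $t$, exceeds $h^2$ for small $t$ and tends to $0$ as $t\to\infty$. So \eqref{spheroid} has a unique solution $t>0$, which is smooth in $x$. Hence \eqref{coord} is a bijection of $\R\times\Sigma$ onto the space cut along the wall $\{y_n=0,\ |y'|\ge h\}$.

To find the Jacobian, write $\omega'=|\omega'|e$ with a unit vector $e\in\R^{n-1}$. The differential of \eqref{coord} sends $\partial_s$ and the unit vector $(\omega_ne,-|\omega'|)$, which is tangent to $\Sigma$, to
$$h\,(|\omega'|e\sinh s,\ \omega_n\cosh s)\qquad\text{and}\qquad h\,(\omega_ne\cosh s,\ -|\omega'|\sinh s).$$
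These two vectors are orthogonal and have the same length $g=h(\sinh^2s+\omega_n^2)^{1/2}>0$. The remaining $n-2$ tangent directions $(\tau,0)$, $\tau\perp e$, are simply multiplied by $h\cosh s$. Therefore \eqref{coord} is a diffeomorphism, and
\begin{equation}\label{jac}
dx=g^2\rho(s)\,ds\,d\omega,\qquad \rho(s)=|\Sigma|\,(h\cosh s)^{n-2},\qquad |\partial_su|\le g\,|\nabla u| .
\end{equation}
Since $\partial_s$ is orthogonal to the surfaces $s=\mathrm{const}$, the last inequality is an equality if $u$ depends on $s$ only. We call
$$R(s_1,s_2)=\int_{s_1}^{s_2}\frac{ds}{\rho(s)}$$
the \textit{resistance} of the layer $\{s_1<s<s_2\}$.

\begin{lemma}\label{lm1}
If $u$ is smooth in a neighbourhood of $\{s_1\le s\le s_2\}$, then
\begin{equation}\label{CS}
\int_\Sigma|u(s_1,\omega)-u(s_2,\omega)|^2d\omega\le R(s_1,s_2)\int_{\{s_1<s<s_2\}}|\nabla u|^2dx .
\end{equation}
If $u=f(s)$ with a Lipschitz function $f$, then
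\begin{equation}\label{radial}
\int_{\{s_1<s<s_2\}}|\nabla u|^2dx=\int_{s_1}^{s_2}|f'|^2\rho\,ds .
\end{equation}
\end{lemma}

\begin{proof}
For each $\omega$ the Cauchy--Schwarz inequality gives
$$|u(s_1,\omega)-u(s_2,\omega)|^2\le R(s_1,s_2)\int_{s_1}^{s_2}|\partial_su|^2\rho\,ds\le R(s_1,s_2)\int_{s_1}^{s_2}|\nabla u|^2g^2\rho\,ds .$$
Integration in $\omega$ yields \eqref{CS}. Formula \eqref{radial} is the case of equality in \eqref{jac}.
\end{proof}

Now let $r=\frac15\min\{b,1-b\}$ and $K=\{|y|<2r\}$. The closure of this ball lies in $Y$ and meets $\partial B$ only in the top face. So $K\cap Y\e$ is exactly the part of $K$ covered by the coordinates, with $s<0$ in $K\cap B$ and $s>0$ in $K\cap F$. Define $\ell>0$ and $R$ by
$$h\cosh\ell=r,\qquad R=R(-\ell,\ell).$$
Then $\ell\to\infty$ as $\eps\to0$. Since $|y|\le h\cosh s$, the layer $\{|s|<\ell\}$ lies in $Y\e\cap\{|y|<r\}$.

The next lemma contains all that we need to know about the hole.

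\begin{lemma}\label{lm2}
{\rm(a)} Every $u\in H^1(Y\e)$ satisfies
\begin{equation}\label{key}
|\mean uB-\mean uF|\le(\sqrt R+C)\,\|\nabla u\| .
\end{equation}
{\rm(b)} There is a function $w\in H^1(Y\e)$, vanishing near $\partial Y$, such that
\begin{equation}\label{test}
\|\nabla w\|=R^{-1/2},\qquad\|w-\one_B\|\le CR^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
(a) Smooth functions are dense in $H^1$ of any open set \cite{MS}, so we may assume $u\in C^\infty(Y\e)$. In the identity
$$\mean uB-\mean uF=\big[\mean uB-u(-s,\omega)\big]+\big[u(-s,\omega)-u(s,\omega)\big]+\big[u(s,\omega)-\mean uF\big]$$
take the $L_2$-norm with respect to the probability measure $ds\,d\omega$ on $(\ell-1,\ell)\times\Sigma$. By \eqref{CS} the norm of the middle term is at most $\sqrt R\,\|\nabla u\|$. For $\ell-1<|s|<\ell$ the Jacobian $g^2\rho$ is bounded below uniformly in $\eps$, because
$$g^2\rho\ge|\Sigma|\,\big(h\sinh(\ell-1)\big)^n,\qquad h\sinh(\ell-1)=r\,\frac{\sinh(\ell-1)}{\cosh\ell}\to r\exp(-1).$$
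Hence the norms of the two other terms are at most $C\|u-Pu\|$, and \eqref{poincare} gives \eqref{key}.

(b) Let $f(s)=1$ for $s\le-\ell$, $f(s)=R(s,\ell)/R$ for $|s|<\ell$, and $f(s)=0$ for $s\ge\ell$. Put $w=f(s)$ in $Y\e\cap K$ and $w=\one_B$ in $Y\e\setminus K$. The two expressions agree for $r\le|y|<2r$, so $w$ is bounded and locally Lipschitz in $Y\e$. By \eqref{radial},
$$\|\nabla w\|^2=R^{-2}\int_{-\ell}^\ell\frac{ds}{\rho}=R^{-1}.$$
The function $v=w-\one_B$ satisfies $\|v-Pv\|=\|w-Pw\|\le CR^{-1/2}$ by \eqref{poincare}. It vanishes on the fixed sets $B\setminus K$ and $F\setminus K$, both of positive measure. There $v-Pv$ equals $-\mean vB$ and $-\mean vF$ respectively, so $\|Pv\|\le C\|v-Pv\|$. Thus $\|v\|\le CR^{-1/2}$.
\end{proof}

\subsection{Asymptotic behaviour of the resistance}

\begin{lemma}\label{lm3}
As $\eps\to0$,
\begin{equation}\label{Ras}
\sqrt{R|B|}=\frac1{\eps\sqrt\sigma}+O(1),\qquad \sqrt{R|B||F|}=\frac1{\eps\sqrt\mu}+O(1).
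\end{equation}
\end{lemma}

\begin{proof}
Since $\mu=\sigma/|F|$, it is enough to show that
\begin{equation}\label{Ras2}
R=\frac1{\sigma|B|\eps^2}+O(|\ln\eps|).
\end{equation}
We use the inequalities $r\le h\exp(\ell)\le2r$.

If $n=2$, then $\rho=\pi$ and $R=2\ell/\pi$. By \eqref{h}, $\ell=\ln(1/h)+O(1)=1/(d\eps^2)+O(|\ln\eps|)$. This is \eqref{Ras2}.

If $n>2$, put $I=|\Sigma|^{-1}\int_0^\infty(\cosh s)^{2-n}ds$. We have $R(\ell,\infty)\le C$, because $h\cosh s\ge\frac r2\exp(s-\ell)$. Hence
$$R=2Ih^{2-n}-2R(\ell,\infty)=\frac{2I}{d^{n-2}\eps^2}+O(1),$$
and \eqref{Ras2} follows from the classical formula $\capa(T)=2/I$.

For completeness we derive this formula from Lemma \ref{lm1}, taken with $h=1$ and $x^0=0$, so that $T=\{s=0\}$ and $I=R(0,\infty)$. Let $\varphi\in C_0^\infty(\R^n)$ be equal to $1$ on $T$. Applying \eqref{CS} on $(-t,0)$ and on $(0,t)$ with large $t$, we get $\int|\nabla\varphi|^2dx\ge2/I$. Conversely, take $\chi\in C_0^\infty(0,\infty)$ with $0\le\chi\le1$ and $J=\int_0^\infty\chi/\rho\,ds>0$. The function $\varphi=J^{-1}\int_{|s|}^\infty\chi(t)/\rho(t)\,dt$ is constant on each spheroid \eqref{spheroid}. It extends to an element of $C_0^\infty(\R^n)$ equal to $1$ near $\overline T$, and $\int|\nabla\varphi|^2dx\le2/J$ by \eqref{radial}. Finally, $J\to I$ as $\chi$ increases to $1$.
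\end{proof}

\subsection{Asymptotic behaviour of the first two eigenvalues}

\begin{lemma}\label{lm4}
There is a constant $\Lambda>0$, independent of $\eps$, such that
\begin{gather}
\big(\sqrt{R|B|}+C\big)^{-2}\le\max_\theta\lambda_1^\theta\le\big(\sqrt{R|B|}-C\big)^{-2},\label{e1}\\
\big(\sqrt{R|B||F|}+C\big)^{-2}\le\min_\theta\lambda_2^\theta\le\big(\sqrt{R|B||F|}-C\big)^{-2},\label{e2}\\
\max_\theta\lambda_2^\theta\ge\Lambda.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
\textit{Upper bounds.} Recall that $R\to\infty$ by Lemma \ref{lm3}. The function $w$ from Lemma \ref{lm2} lies in $H^1_\theta(Y\e)$ for every $\theta$, and $w-\mean wY$ is periodic with zero mean. We have $\|\one_B\|^2=|B|$ and $\|\one_B-\mean{\one_B}Y\|^2=|B||F|$. Since subtracting the mean does not increase the norm, \eqref{test} gives
$$\frac{\|w\|}{\|\nabla w\|}\ge\sqrt{R|B|}-C,\qquad\frac{\|w-\mean wY\|}{\|\nabla w\|}\ge\sqrt{R|B||F|}-C .$$
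The first inequality bounds every $\lambda_1^\theta$ from above, and the second bounds $\lambda_2^+$. This proves the right-hand inequalities in \eqref{e1} and \eqref{e2}.

\textit{Functions with zero mean.} If $u\in H^1(Y\e)$ and $|B|\mean uB+|F|\mean uF=0$, then $\|Pu\|^2=|B||F|\,|\mean uB-\mean uF|^2$. By \eqref{poincare} and \eqref{key},
$$\|u\|\le\|Pu\|+C\|\nabla u\|\le\big(\sqrt{R|B||F|}+C\big)\|\nabla u\| .$$
This bounds every $\lambda_2^\theta$ from below and completes the proof of \eqref{e2}.

\textit{Antiperiodic functions.} If $u$ is antiperiodic, then $\int_{\partial Y}u\,dS=0$. The trace and Poincar\'e inequalities in $F$ give
\begin{equation}\label{anti}
|\mean uF|=\frac1{2n}\left|\int_{\partial Y}\big(u-\mean uF\big)\,dS\right|\le C\|\nabla u\| .
\end{equation}
Together with \eqref{poincare} this yields
\begin{equation}\label{anti2}
\|u\|\le\sqrt{|B|}\,|\mean uB|+C\|\nabla u\| .
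\end{equation}
By \eqref{key} and \eqref{anti}, $|\mean uB|\le(\sqrt R+C)\|\nabla u\|$. So $\lambda_1^-\ge(\sqrt{R|B|}+C)^{-2}$, which completes the proof of \eqref{e1}. Finally, for $u$ orthogonal to $\one_B$ inequality \eqref{anti2} reads $\|u\|\le C\|\nabla u\|$. So $\lambda_2^-\ge C^{-2}$, which is \eqref{e3}.
\end{proof}

\subsection{End of the proof of Theorem \ref{th1}}

Put
$$\sigma\e=\eps^{-2}\max_\theta\lambda_1^\theta,\qquad\mu\e=\eps^{-2}\min_\theta\lambda_2^\theta .$$
By \eqref{e1}, \eqref{e2} and \eqref{Ras},
$$(\sigma\e)^{-1/2}=\sigma^{-1/2}+O(\eps),\qquad(\mu\e)^{-1/2}=\mu^{-1/2}+O(\eps).$$
This proves \eqref{main2}, and shows that $\sigma\e<\mu\e<\Lambda\eps^{-2}$ for small $\eps$. Since $\lambda_1^+=0$, the first band in \eqref{floquet} is $L_1=[0,\sigma\e]$. All the other bands lie in $[\mu\e,\infty)$, and by \eqref{e3} the interval $L_2$ contains $[\mu\e,\Lambda\eps^{-2}]$. This gives \eqref{main1} and finishes the proof. \qed

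\end{document}
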